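\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\lk}{lk}

\title{Hereditary Lorentzian polynomials and the law of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
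Br\"and\'en and Leake characterized hereditary Lorentzian polynomials by a
connectivity condition and a condition on quadratics. We give a short proof of
this theorem. The Bochner inequality and the Perron--Frobenius theorem are
replaced by one identity for symmetric trilinear forms, together with
Sylvester's law of inertia. The argument counts positive eigenvalues exactly,
and so proves both directions of the characterization at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many log-concavity theorems in combinatorics and convex geometry come down to
showing that some quadratic form has exactly one positive eigenvalue. For
matroids this was achieved by Adiprasito, Huh and Katz \cite{AHK} through Hodge
theory, and the theory of Lorentzian polynomials \cite{ALOV,BH} later isolated
the property. Br\"and\'en and Leake \cite{BL} extended that theory to convex
cones. Their main theorem \cite[Thm.~3.10]{BL} characterizes the
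\emph{hereditary Lorentzian} polynomials, and from it they derive the
Heron--Rota--Welsh conjecture and the Alexandrov--Fenchel inequalities.

The proof in \cite{BL} is an induction whose step has four parts. The hypothesis
on each vertex link is converted into a reverse Cauchy--Schwarz inequality. These
inequalities are summed to a Bochner inequality, which compares the Hessian with
its square. After a rescaling, this excludes an interval from the spectrum.
Finally, the Perron--Frobenius theorem deals with the top of the spectrum. The
converse needs a separate Perron--Frobenius argument.

In this paper we do without all of these. Expanding a square shows that the
direct sum of the Hessian and a graph Laplacian is obtained from the direct sum
of the Hessians of the $n$ vertex links by a linear substitution. The links
supply $n$ positive eigenvalues in total. If the graph is connected, then the
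Laplacian uses up $n-1$ of them, and at most one is left for the Hessian. This is
the whole inductive step. Apart from the law of inertia, the paper is
self-contained.
\\[1ex]

\noindent
{\bf Outline.} In Section~\ref{cones} we recall Lorentzian polynomials on cones
and prove the eigenvalue count, Theorem~\ref{count}. In Section~\ref{her} we
define hereditary polynomials, verify the two elementary facts about them that we
need, and deduce the characterization, Theorem~\ref{main}.
\\[1ex]

\noindent
{\bf Related work.} Theorem~\ref{main}, the definitions, and the induction over
vertex links are due to Br\"and\'en and Leake \cite{BL}. So, in substance, are
Lemmas~\ref{link} and~\ref{pos}, which we prove in full. Ross \cite{Ross}
independently obtained the characterization for tropical fans.

The inductive step in \cite{BL} comes from Cordero-Erausquin, Klartag, M\'erigot
and Santambrogio \cite[Prop.~3]{CKMS}, and is a form of the Bochner method of
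Shenfeld and van Handel \cite{SvH}. The same mechanism drives the combinatorial
atlas of Chan and Pak \cite{CP} and the exposition of Katz \cite{Katz}. It is a
close relative of Oppenheim's trickle-down theorem \cite{Opp}; see \cite{CL} for
a recent simplified treatment.

Two ingredients of our argument are old. Writing a global form as a sum of forms
on links is familiar from Garland's method \cite{Garland} and from combinatorial
Hodge theory \cite{AHK,McM}. The sum of squares $\Lambda$ in \eqref{id} is the
usual elementary substitute for the Perron--Frobenius theorem for symmetric
matrices, and it is noted in \cite{CKMS} that this theorem can be avoided. What
we have not found in the literature is the use of \eqref{id} with free parameters
$a_i$ to compare numbers of positive eigenvalues. Remark~\ref{bochner} explains
how this differs from the Bochner method.

\section{Lorentzian polynomials on cones}\label{cones}

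Throughout, $V$ is a nonempty finite set and $\ee_i$, $i\in V$, is the standard
basis of $\RR^V$. We write $\partial_i=\partial/\partial t_i$,
$\partial^S=\prod_{i\in S}\partial_i$ for $S\subseteq V$, and
$D_\vv=\sum_{i}v_i\partial_i$ for $\vv\in\RR^V$.

For a quadratic form $q$ on a finite dimensional real vector space, let $p(q)$ be
its number of positive eigenvalues. By Sylvester's law of inertia, $p(q)$ is the
largest dimension of a subspace on which $q$ is positive definite. Hence
\begin{equation}\label{inertia}
p(q\circ A)\leq p(q) \qquad\mbox{and}\qquad p(q\oplus q')=p(q)+p(q')
\end{equation}
for every linear map $A$. Indeed, if $q\circ A$ is positive definite on $W$, then
$A$ is injective on $W$ and $q$ is positive definite on $A(W)$; and $q\oplus q'$
has a block diagonal matrix.

\begin{definition}[\cite{BL}]
Let $\KK\subseteq\RR^V$ be an open convex cone, and let $f\in\RR[t_i:i\in V]$ be
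homogeneous of degree $d\geq1$. Then $f$ is \emph{$\KK$-Lorentzian} if every
choice of $\vv_1,\ldots,\vv_d\in\KK$ satisfies
\begin{itemize}
\item[(P)] $D_{\vv_1}\cdots D_{\vv_d}f>0$, and
\item[(HR)] if $d\geq2$, then $p(q)=1$ for the form
$q(\yy)=D_\yy^2D_{\vv_3}\cdots D_{\vv_d}f$.
\end{itemize}
\end{definition}

The following theorem is our tool for verifying (HR).

\begin{theorem}\label{count}
Let $T$ be a symmetric trilinear form on a finite dimensional real vector space
$E$, and let $\xx=\sum_{i\in V}\uu_i$, where $\uu_i\in E$. Put
$$
q(\yy)=T(\xx,\yy,\yy),\qquad q_i(\yy)=T(\uu_i,\yy,\yy),\qquad
w_{ij}=T(\xx,\uu_i,\uu_j).
$$
Suppose $w_{ij}\geq0$ for all $i\neq j$. Let $c$ be the number of connected
components of the graph on $V$ whose edges are the pairs $i\neq j$ with
$w_{ij}>0$. Then
\begin{enumerate}
\item $p(q)\leq c+\sum_{i\in V}\big(p(q_i)-1\big)$, and
\item $p(q)\geq c$, provided that $q_i(\xx)>0$ for all $i$.
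\end{enumerate}
\end{theorem}

\begin{proof}
For $\av\in\RR^V$, let $\bv=\sum_i a_i\uu_i$. We claim that for all $\yy\in E$,
\begin{equation}\label{id}
\sum_{i\in V}q_i(\yy-a_i\xx)=q(\yy-\bv)+\Lambda(\av),
\qquad\mbox{where}\quad
\Lambda(\av)=\frac12\sum_{i,j\in V}w_{ij}(a_i-a_j)^2 .
\end{equation}
Since $\sum_i q_i=q$ and $q_i(\xx)=\sum_j w_{ij}$, expanding gives
\begin{align*}
\sum_i q_i(\yy-a_i\xx)&=q(\yy)-2T(\xx,\yy,\bv)+\sum_{i,j}w_{ij}a_i^2,\\
q(\yy-\bv)&=q(\yy)-2T(\xx,\yy,\bv)+\sum_{i,j}w_{ij}a_ia_j,
\end{align*}
and the difference is $\Lambda(\av)$.

Set $\yy=\zz+\bv$. Then \eqref{id} says that the form $q\oplus\Lambda$ on
$E\oplus\RR^V$ is the composition of the form $\bigoplus_i q_i$ on $E^V$ with the
linear map $(\zz,\av)\longmapsto(\zz+\bv-a_i\xx)_{i\in V}$. By \eqref{inertia},
$$
p(q)+p(\Lambda)\leq\sum_{i\in V}p(q_i).
$$
The form $\Lambda$ is nonnegative, and vanishes precisely when $\av$ is constant
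on each component. Hence $p(\Lambda)=|V|-c$, which proves (1).

For a component $C$, let $\xx_C=\sum_{i\in C}\uu_i$. If $C\neq C'$, then
$T(\xx,\xx_C,\xx_{C'})=0$. Thus the $c$ vectors $\xx_C$ are pairwise orthogonal
for $q$, and $q(\xx_C)=T(\xx,\xx_C,\xx)=\sum_{i\in C}q_i(\xx)>0$. This proves
(2).
\end{proof}

\begin{remark}\label{bochner}
Suppose $p(q_i)=1$ and $q_i(\xx)>0$ for all $i$. The particular choice
$a_i=T(\uu_i,\xx,\yy)/q_i(\xx)$ makes each term on the left of \eqref{id}
nonpositive, and summing these terms gives the Bochner inequality of
\cite{CKMS,SvH}. A spectral argument is then still needed to finish. It is by
leaving the $a_i$ free that we obtain the conclusion directly. For cubics, the
only case used in \cite{BL}, Theorem~\ref{count} with $\uu_i=x_i\ee_i$ contains
\cite[Lem.~2.8]{BL}.
\end{remark}

\section{Hereditary polynomials}\label{her}

Let $f\in\RR[t_i:i\in V]$ be homogeneous of degree $d\geq1$. As is implicit in
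\cite{BL}, we take $V$ to be the set of variables that occur in $f$. Define two
simplicial complexes\footnote{In \cite{BL}, $\tau\Delta_f$ is obtained by
deleting the facets of $\Delta_f$. This is the same thing when $\Delta_f$ is pure
of dimension $d-1$. Purity is needed there for the cone $\KK_f$ to be defined,
and here it follows from Lemma~\ref{link}.} and a linear space by
\begin{gather*}
\Delta_f=\{S\subseteq V:\partial^Sf\not\equiv0\},\qquad
\tau\Delta_f=\{S\in\Delta_f:|S|<d\},\\
L_f=\{\ell\in\RR^V:D_\ell f\equiv0\}.
\end{gather*}
Thus $f$ and all its derivatives are invariant under translation by $L_f$. For
$S\in\Delta_f$, let $V_S$ be the vertex set of the link
$\lk_{\Delta_f}(S)=\{R\subseteq V\setminus S: R\cup S\in\Delta_f\}$, and let
$$
f^S=\partial^Sf\big|_{t_i=0,\ i\in S}\in\RR[t_j:j\in V_S].
$$
We abbreviate $f^{\{i\}}$ and $V_{\{i\}}$ to $f^i$ and $V_i$.

\begin{definition}[\cite{BL}]
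The polynomial $f$ is \emph{weakly hereditary} if the coordinate projection
$L_f\to\RR^S$ is surjective for every $S\in\tau\Delta_f$.
\end{definition}

Suppose $f$ is weakly hereditary and $d\geq2$. For each $i\in V$, choose
$\ell^{(i)}\in L_f$ whose $i$th coordinate is $1$, and let
$\pi_i:\RR^V\to\RR^{V_i}$ send $\vv$ to the restriction of $\vv-v_i\ell^{(i)}$ to
$V_i$. Since $\partial_if$ is invariant under translation by $\ell^{(i)}$,
\begin{equation}\label{der}
\partial_if=f^i\circ\pi_i .
\end{equation}

\begin{lemma}\label{link}
Let $f$ be weakly hereditary of degree $d\geq2$, and let $i\in V$. Then $f^i$ is
weakly hereditary of degree $d-1$. Moreover $\Delta_{f^i}=\lk_{\Delta_f}(\{i\})$,
$\pi_i(L_f)\subseteq L_{f^i}$, and $(f^i)^S=f^{S\cup\{i\}}$ for all
$S\in\Delta_{f^i}$.
\end{lemma}

\begin{proof}
We have $\pi_i(\ee_j)=\ee_j$ for $j\in V_i$, so $\pi_i$ is surjective.
Differentiating \eqref{der} gives
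\begin{equation}\label{chain}
\partial^{S\cup\{i\}}f=(\partial^Sf^i)\circ\pi_i
\quad\mbox{and}\quad
D_\vv\partial_if=(D_{\pi_i(\vv)}f^i)\circ\pi_i
\end{equation}
for $S\subseteq V_i$ and $\vv\in\RR^V$. The first equation shows that
$f^i\not\equiv0$ and identifies $\Delta_{f^i}$. The second shows that
$\pi_i(L_f)\subseteq L_{f^i}$. The formula for $(f^i)^S$ holds because setting
$t_i=0$ commutes with $\partial^S$.

If $S\in\tau\Delta_{f^i}$, then $S\cup\{i\}\in\tau\Delta_f$. Hence some
$\ell\in L_f$ has $\ell_i=0$ and any prescribed values on $S$, and
$\pi_i(\ell)\in L_{f^i}$ has the same values on $S$.
\end{proof}

By induction on $d$, the lemma shows that $\Delta_f$ is pure of dimension $d-1$,
and that $f^S$ is weakly hereditary of degree $d-|S|$ for all $S\in\tau\Delta_f$.

\begin{definition}[\cite{BL}]\label{cone}
Let $f$ be weakly hereditary of degree $d$. Its open convex cone
$\KK_f\subseteq\RR^V$ is $\{\vv:f(\vv)>0\}$ if $d=1$, and
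$$
\KK_f=\big\{\vv\in\RR^V_{>0}+L_f:\ \pi_i(\vv)\in\KK_{f^i}
\mbox{ for all } i\in V\big\}
$$
if $d\geq2$. We call $f$ \emph{hereditary Lorentzian} if $f^S$ is
$\KK_{f^S}$-Lorentzian for every $S\in\tau\Delta_f$.
\end{definition}

The choice of $\ell^{(i)}$ does not matter. Indeed, $\KK_f+L_f=\KK_f$ by
induction, and another choice changes $\pi_i(\vv)$ by an element of
$\pi_i(L_f)\subseteq L_{f^i}$.

\begin{lemma}\label{pos}
Let $f$ be weakly hereditary of degree $d$, let $S\in\tau\Delta_f$, and put
$k=d-|S|$. Then $D_{\vv_1}\cdots D_{\vv_k}\partial^Sf>0$ for all
$\vv_1,\ldots,\vv_k\in\KK_f$. In particular, $f$ satisfies \textup{(P)} on
$\KK_f$.
\end{lemma}

\begin{proof}
For $d=1$ this is the definition of $\KK_f$, so let $d\geq2$. If $i\in S$, then by
\eqref{chain} the number in question equals
$D_{\pi_i(\vv_1)}\cdots D_{\pi_i(\vv_k)}\partial^{S\setminus\{i\}}f^i$, which is
positive by induction on $d$. If $S=\varnothing$, write $\vv_1=\xx+\ell$ with
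$\xx\in\RR^V_{>0}$ and $\ell\in L_f$. The number is then
$\sum_i x_iD_{\vv_2}\cdots D_{\vv_d}\partial_if$, which is positive by the case
just treated.
\end{proof}

A pure complex of dimension $m$ is \emph{H-connected} if the link of every face
with fewer than $m$ elements is connected. When $|S|\leq d-3$, the links of $S$ in
$\tau\Delta_f$ and in $\Delta_f$ have the same vertices and edges. Hence
$\tau\Delta_f$ is H-connected if and only if $\lk_{\Delta_f}(S)$ is connected for
all $S\in\Delta_f$ with $|S|\leq d-3$.

\begin{theorem}[Br\"and\'en and Leake {\cite[Thm.~3.10]{BL}}]\label{main}
A weakly hereditary polynomial $f$ of degree $d\geq2$ with
$\KK_f\neq\varnothing$ is hereditary Lorentzian precisely when both of the
following hold:
\begin{itemize}
\item[(C)] the complex $\tau\Delta_f$ is H-connected;
\item[(Q)] $p(f^S)\leq1$ for every face $S\in\Delta_f$ with $d-2$ elements.
\end{itemize}
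\end{theorem}

\begin{proof}
We use induction on $d$. By Lemma~\ref{pos}, (P) holds for every $f^S$ with
$S\in\tau\Delta_f$, so only (HR) is at stake. If $d=2$, then (C) is vacuous, and
$p(f)\geq1$ because $f$ is positive on $\KK_f\neq\varnothing$. Hence (HR) is
equivalent to (Q).

Let $d\geq3$. By Lemma~\ref{link},
\begin{itemize}
\item $f$ is hereditary Lorentzian if and only if every $f^i$ is, and $f$
satisfies (HR) on $\KK_f$;
\item $f$ satisfies (C) and (Q) if and only if every $f^i$ does, and $\Delta_f$
is connected.
\end{itemize}
Each $\KK_{f^i}$ contains $\pi_i(\KK_f)\neq\varnothing$, so the two conditions on
the $f^i$ are equivalent by induction. We may therefore assume that every $f^i$
is hereditary Lorentzian. Since $\KK_f$ is nonempty, it suffices to prove that
for all $\vv_3,\ldots,\vv_d\in\KK_f$, the form
$q(\yy)=D_\yy^2D_{\vv_3}\cdots D_{\vv_d}f$ satisfies
\begin{equation}\label{goal}
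p(q)=\mbox{the number of connected components of }\Delta_f.
\end{equation}

Write $\vv_3=\xx+\ell$ with $\xx\in\RR^V_{>0}$ and $\ell\in L_f$. Apply
Theorem~\ref{count} to $\uu_i=x_i\ee_i$ and
$$
T(\yy,\yy',\yy'')=D_\yy D_{\yy'}D_{\yy''}D_{\vv_4}\cdots D_{\vv_d}f .
$$
Since $D_\xx f=D_{\vv_3}f$, we have $T(\xx,\yy,\yy)=q(\yy)$, and
\begin{align*}
w_{ij}&=x_ix_j\,D_{\vv_3}\cdots D_{\vv_d}\partial_i\partial_jf,\\
q_i(\xx)&=x_i\,D_{\vv_3}^2D_{\vv_4}\cdots D_{\vv_d}\partial_if,\\
q_i(\yy)&=x_i\,D_{\pi_i(\yy)}^2D_{\pi_i(\vv_4)}\cdots D_{\pi_i(\vv_d)}f^i,
\end{align*}
the last by \eqref{der}. For $i\neq j$, the number $w_{ij}$ is zero if
$\{i,j\}\notin\Delta_f$. Otherwise it is positive by Lemma~\ref{pos}, since
$d\geq3$. Hence the graph in Theorem~\ref{count} is the graph of $\Delta_f$. Also
$q_i(\xx)>0$ by Lemma~\ref{pos}, and $p(q_i)\leq1$ by (HR) for $f^i$ and
\eqref{inertia}. Theorem~\ref{count} now gives $c\leq p(q)\leq c$, which is
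\eqref{goal}.
\end{proof}

\begin{remark}
The proof also measures the failure of (HR). For a weakly hereditary $f$ of
degree $d\geq2$ with $\KK_f\neq\varnothing$, let $e(f)$ be the largest value of
$p(q)-1$ among the forms $q$ in (HR). If $d\geq3$ and $\Delta_f$ has $c$
components, then the last paragraph of the proof, with no assumption on the
$f^i$, gives
$$
c-1\leq e(f)\leq c-1+\sum_{i\in V}e(f^i).
$$
\end{remark}

\end{document}
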